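\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{indentfirst}
\usepackage[a4paper,width=150mm,top=25mm,bottom=25mm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Mon}{Mon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Comm}{Comm}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\SL}{SL}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fd}{\widehat{F}_d}
\renewcommand{\leq}{\leqslant}
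\renewcommand{\geq}{\geqslant}

\title{Elementary totally disconnected, locally compact groups of every rank with a finitely generated compact open subgroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent The decomposition rank is a countable ordinal attached to each elementary totally disconnected, locally compact group. We show that it is unbounded even among the groups that contain one fixed, finitely generated profinite group as an open subgroup. For every countable ordinal $\alpha$ and every $d\geq 2$ we build a compactly generated elementary group of rank $\alpha+2$ in which the free profinite group on $d$ generators is open. Non-trivial compactly generated groups have no other ranks, and for $d=1$ the rank is at most $3$.
\end{abstract}

\section{Introduction}

Wesolek \cite{Wes} calls a totally disconnected, locally compact, second countable (t.d.l.c.s.c.) group \emph{elementary} if it can be obtained from profinite and discrete groups by extensions and increasing unions of open subgroups. Such a group $G$ has a decomposition rank $\xi(G)$, a countable ordinal that measures the length of this process. If $G$ is non-trivial and compactly generated, then $\xi(G)=\alpha+2$ for some ordinal $\alpha$. The following is asked in \cite[Question 6.7]{Wes} and again in \cite{Silva}.

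\begin{question}\label{q:one}
Do elementary groups have arbitrarily large countable ranks?
\end{question}

A recurring theme in the theory of t.d.l.c.~groups is that a compact open subgroup restricts the whole group. A t.d.l.c.s.c.~group with a solvable open subgroup is elementary \cite[Theorem 8.1]{Wes}, and one with an abelian open subgroup has rank at most $3$. There is also a structure theory for the case where all closed subgroups of a compact open subgroup have a bounded number of generators \cite{Wes2}. This suggests a much more restrictive form of Question \ref{q:one}, which is the subject of this article.

\begin{question}\label{q:two}
Which ranks occur when the compact open subgroups are topologically finitely generated? Can a single finitely generated profinite group be open in elementary groups of all ranks?
\end{question}

Groups of rank $\omega+2$ appear in the work of Reid and Wesolek \cite{RW}. They are the groups $E_X(G,U)$, which act on a tree of countably infinite degree and fix an end. The highest ranks that we have found in the literature are due to e Silva \cite{Silva}. By iterating that construction he obtains compactly generated groups of rank $\omega^n+2$ for every $n$, and a group of rank $\omega^\omega+1$. The construction is not suited to Question \ref{q:two}: if $U\neq\{1\}$ fixes the colour of the distinguished line, then a compact open subgroup of $E_X(G,U)$ maps onto an infinite power of $U$, and so is not finitely generated. For the analogous hierarchy of discrete elementary amenable groups, unboundedness is a theorem of Olshanskii and Osin \cite{OO}, and Bleak, Brin and Moore \cite{BBM} obtain classes cofinal in $\varepsilon_0$ inside Thompson's group $F$.

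We write $\Fd$ for the free profinite group on $d$ generators. Our main result answers Question \ref{q:two}, and with it Question \ref{q:one}.

\begin{main}
Let $\alpha$ be a countable ordinal and let $d\geq 2$ be an integer. There is a compactly generated elementary group $G$ with $\xi(G)=\alpha+2$ that has an open subgroup isomorphic to $\Fd$. One can choose $G$ to act continuously, properly and cocompactly on a locally finite tree.
\end{main}

The range of ranks is the largest possible, and the hypothesis $d\geq2$ is necessary (Lemma \ref{lem:abelian}). If we only ask for a compact open subgroup with two topological generators, then the group can instead be chosen amenable (Theorem \ref{thm:amenable}). We also deduce that the abstract commensurator of $\Fd$ has compactly generated open elementary subgroups of every rank $\alpha+2$ (Corollary \ref{cor:comm}).

The proof goes as follows. In Section 3 we study linear orders in which every point acts on the points below it. They carry an ordinal rank, and we show that two generators suffice to make this rank arbitrarily large. In Section 4 we turn such an order into a t.d.l.c.s.c.~group, generated by copies of one $5$-adic Lie group. The group resembles Hall's wreath powers over a linear order \cite{Hall} and the groups $E_X(G,U)$. The difference is that each copy is indexed by a record of how the copies above it have moved it. Section 5 shows that the group is elementary and inherits the rank of the order as a lower bound. Because of the records, a compact open subgroup has few short orbits on the copies, and in Section 6 we deduce that it is finitely generated. In Section 7 we adjust the rank, reduce to two generators, and lift to a free profinite group.

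\section{Background}

This section collects the results that we quote. Subsection 2.1 concerns t.d.l.c.s.c.~groups and their ranks, and Subsection 2.2 concerns profinite groups. All actions are on the left.

\subsection{Elementary groups}

The following standard lemma provides the topology on our groups.

\begin{lemma}\label{lem:topology}
Let $G$ be a group and $U$ a subgroup with a second countable profinite topology. Suppose $G$ is generated by $U$ and countably many elements $g$, each of which conjugates an open subgroup $V_g$ of $U$ homeomorphically onto an open subgroup of $U$. Then $G$ has a t.d.l.c.s.c.~topology in which $U$ is open. If $|U:V_g|=|U:gV_gg^{-1}|$ for all these $g$, then $G$ is unimodular.
\end{lemma}

\begin{proof}
The elements with the stated conjugation property form a subgroup, so every element has it. Hence the open subgroups of $U$ form a basis at the identity for a group topology \cite[Chapter III, \S1, Proposition 1]{Bou}. Each double coset of $U$ is a finite union of cosets, so $|G:U|$ is countable. Under the last hypothesis the modular function is trivial on a generating set.
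\end{proof}

The class of elementary groups is closed under closed subgroups, Hausdorff quotients, extensions and countable increasing unions of open subgroups. It contains all solvable t.d.l.c.s.c.~groups \cite{Wes}.

\begin{defi}\cite[Lemma 4.12]{Wes}
The \textbf{discrete residual} $\Res(G)$ is the intersection of the open normal subgroups of $G$. The \textbf{decomposition rank} of an elementary group is determined by $\xi(\{1\})=1$ and, for $G\neq\{1\}$,
$$\xi(G)=\sup_n\xi(\Res(O_n))+1,$$
where $(O_n)$ is any increasing sequence of compactly generated open subgroups with union $G$.
\end{defi}

In particular $\xi(G)=\xi(\Res(G))+1$ if $G\neq\{1\}$ is compactly generated. Note that a continuous homomorphism $H\to G$ maps $\Res(H)$ into $\Res(G)$.

\begin{prop}[{\cite[Section 4]{Wes}, \cite[Subsection 3.2]{RW}}]\label{prop:rank}
Let $G$ be elementary and $N$ a closed normal subgroup.
\begin{enumerate}[(1)]
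\item A t.d.l.c.s.c.~group $H$ with a continuous injective homomorphism to $G$ is elementary, and $\xi(H)\leq\xi(G)$.
\item $\xi(G/N)\leq\xi(G)\leq(\xi(N)-1)+\xi(G/N)$.
\item If $N\neq\{1\}$ and $G/N$ is compact, then $\xi(G)=\xi(N)$.
\end{enumerate}
\end{prop}

The next well-known observation excludes $d=1$ from the Main Theorem.

\begin{lemma}\label{lem:abelian}
If a t.d.l.c.s.c.~group $G$ has an abelian open subgroup, then $\xi(G)\leq3$.
\end{lemma}

\begin{proof}
The elements with open centralizer form an open normal subgroup $Q$. A compactly generated open subgroup of $Q$ is generated by an abelian compact open subgroup and finitely many further elements. It therefore has open centre, and so has trivial discrete residual. Thus $\xi(Q)\leq2$, and Proposition \ref{prop:rank}(2) applies.
\end{proof}

\subsection{Profinite groups}

A profinite group is \textbf{$d$-generated} if some $d$ elements generate a dense subgroup. Generation of profinite groups is always meant in this sense.

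\begin{prop}[{\cite[Sections 2.5 and 3.6]{RZ}}]\label{prop:profinite}
\leavevmode
\begin{enumerate}[(1)]
\item An open subgroup of index $m$ in $\Fd$ is free profinite of rank $(d-1)m+1$.
\item (Gasch\"utz) If $P\to Q$ is a continuous epimorphism of profinite groups and $P$ is $r$-generated, then every generating $r$-tuple of $Q$ lifts to a generating $r$-tuple of $P$.
\item A continuous epimorphism from a finitely generated profinite group to itself is an isomorphism.
\item The limit of a surjective inverse system of $d$-generated profinite groups is $d$-generated.
\end{enumerate}
\end{prop}

Throughout, $K:=\SL_2(\Z_5)$ and $T:=\mathrm{PSL}_2(\mathbb{F}_5)\cong \mathrm{Alt}(5)$. The simple group $T$ has order $60$ and $|\Aut(T)|=120$. It has $21$ maximal subgroups, each of order at most $12$.

\begin{lemma}\label{lem:serre}
No proper closed subgroup of $K^m$ maps onto $T^m$.
\end{lemma}

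\begin{proof}
A closed subgroup of $K$ that maps onto $T$ also maps onto the perfect group $\SL_2(\mathbb{F}_5)$. It is then equal to $K$ by a lemma of Serre \cite[Chapter IV, \S3.4, Lemma 3]{Serre}. In general, let $K_q$ be the $q$-th factor of $K^m$ and $N_q$ the kernel of $K_q\to T$. If $D$ is closed and $DN_q=K^m$, then $(D\cap K_q)N_q=K_q$. Hence $K_q\leq D$ and $D=K^m$. Starting from $DN_1\cdots N_m=K^m$, we can therefore remove the factors $N_q$ one at a time.
\end{proof}

\section{Building linear orders of large rank}

Here we isolate the combinatorics behind the rank. It will be essential in Section 6 that the orders we build are finitely generated.

\subsection{Shift orders}

\begin{defi}
A \textbf{shift order} is a countable linearly ordered set $\Lambda$ with an order automorphism $t_\lambda$ for each $\lambda\in\Lambda$, such that
\begin{enumerate}[(S1)]
\item $t_\lambda(\mu)=\mu$ for $\mu\geq\lambda$;
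\item $t_\lambda t_\mu t_\lambda^{-1}=t_{t_\lambda(\mu)}$ for $\mu\leq\lambda$.
\end{enumerate}
A \textbf{homomorphism} of shift orders is a non-decreasing map $\varphi$ with $\varphi\circ t_\lambda=t_{\varphi(\lambda)}\circ\varphi$ for all $\lambda$. A subset $\Delta$ is \textbf{stable} if $t_\lambda(\Delta)=\Delta$ for all $\lambda\in\Delta$. We write $\langle F\rangle$ for the smallest stable subset containing $F$.
\end{defi}

Axiom (S2) is the self-distributive law of a rack, imposed in one direction only. It remains true when $t_\lambda$ is replaced by any of its powers. A stable subset is again a shift order, and the fibres of a homomorphism are stable. Initial segments are stable, so $\max\langle F\rangle=\max F$ for every finite non-empty $F$.

\begin{defi}
For finite non-empty subsets $E,F$ of a shift order $\Lambda$, write $E\lhd F$ if $E\subseteq\langle F\rangle$ and $\max E<\max F$. We call $\Lambda$ \textbf{well-founded} if there is no infinite sequence $F_0\rhd F_1\rhd\cdots$. In that case we define
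$$\rho(F):=\sup\{\rho(E)+1;\ E\lhd F\}.$$
\end{defi}

The relation $\lhd$ is transitive, and $\rho(F)$ depends only on the shift order $\langle F\rangle$. A well-founded shift order need not be well-ordered.

\begin{lemma}\label{lem:fibres}
Let $\varphi:\Lambda\to\Lambda'$ be a homomorphism. If $\Lambda'$ and all fibres of $\varphi$ are well-founded, then so is $\Lambda$.
\end{lemma}

\begin{proof}
Suppose $F_0\rhd F_1\rhd\cdots$ in $\Lambda$. Preimages of stable sets are stable, so $\varphi(F_{n+1})\subseteq\langle\varphi(F_n)\rangle$. The sequence $\max\varphi(F_n)$ is non-increasing, and it decreases only finitely often because $\Lambda'$ is well-founded. We may assume it is constant, with value $\lambda'$. Put $D=\varphi^{-1}(\lambda')$. By (S1) the set
$$\langle F_n\cap D\rangle\cup\{\mu;\ \varphi(\mu)<\lambda'\}$$
is stable. It contains $F_n$, and hence $F_{n+1}$. Thus $F_{n+1}\cap D\lhd F_n\cap D$ for all $n$, contrary to the hypothesis on $D$.
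\end{proof}

\subsection{Two generators suffice}

Let $\Delta_n$, $n\geq1$, be shift orders with base points $o_n$. Let $\Pi$ be the set of sequences $p\in\prod_n\Delta_n$ with $p_n=o_n$ for almost all $n$. For $p\neq q$ let $\nu=\nu(p,q)$ be the first index where they differ, and put $p<q$ if $p_\nu<q_\nu$. If $p<q$, let $t_q(p)$ be obtained from $p$ by applying $t_{q_\nu}$ in coordinate $\nu$. If $p\geq q$, let $t_q(p)=p$.

\begin{lemma}\label{lem:product}
The set $\Pi$ is a shift order, and each automorphism of $\Delta_n$, applied in coordinate $n$, is an automorphism of $\Pi$. If all $\Delta_n$ are well-founded, so is $\Pi$.
\end{lemma}

\begin{proof}
The intervals $I_n(q)=\{p<q;\ \nu(p,q)=n\}$ partition $\{p;\ p<q\}$, and $t_q$ restricts to an order automorphism of each. So $t_q$ is an order automorphism satisfying (S1).

For (S2), let $p<q$. We need $t_qt_p(w)=t_{t_q(p)}t_q(w)$ for all $w$. If $w\geq p$, both sides equal $t_q(w)$. Suppose $w<p$, and put $n=\nu(p,q)$ and $k=\nu(w,p)$. If $k<n$, then $w$ lies in $I_k(p)=I_k(q)=I_k(t_q(p))$, where the three maps agree. If $k=n$, only coordinate $n$ changes, and the identity is (S2) in $\Delta_n$. If $k>n$, both sides apply $t_{q_n}$ in coordinate $n$ and $t_{p_k}$ in coordinate $k$. The claim about automorphisms is immediate from the definitions.

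The sets $\Pi_m=\{p;\ p_n=o_n\text{ for }n>m\}$ are stable. Resetting coordinate $m$ to $o_m$ is a homomorphism $\Pi_m\to\Pi_{m-1}$ whose fibres are isomorphic to $\Delta_m$. If all $\Delta_n$ are well-founded, Lemma \ref{lem:fibres} shows that all $\Pi_m$ are. Every finite subset of $\Pi$ lies in some $\Pi_m$, so $\Pi$ is well-founded.
\end{proof}

\begin{prop}\label{prop:orders}
For every countable ordinal $\alpha$ there is a well-founded shift order $\Lambda=\langle F\rangle$ with $|F|=2$ and $\rho(F)\geq\alpha$.
\end{prop}

\begin{proof}
We use induction on $\alpha$. For $\alpha=0$ take two points, with both maps $t_\lambda$ trivial. For $\alpha>0$ choose well-founded shift orders $\Lambda_n=\langle F_n\rangle$, $n\geq1$, with $F_n=\{o_n<\infty_n\}$, such that every $\beta<\alpha$ satisfies $\beta\leq\rho(F_n)$ for some $n$. The point $\infty_n$ is the maximum of $\Lambda_n$, and $t_{\infty_n}$ is an automorphism of the shift order $\Delta_n=\Lambda_n\setminus\{\infty_n\}$. Form $\Pi$ as above. Let $o=(o_n)$, and let $\sigma_n$ be the automorphism of $\Pi$ that applies $t_{\infty_n}$ in coordinate $n$. The $\sigma_n$ commute with one another.

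Let $\Lambda=(\Z\times\Pi)\cup\{\infty\}$, where $\Z\times\Pi$ is ordered lexicographically and $\infty$ is the maximum. All our maps fix $\infty$, and we set
$$t_\infty(k,p)=(k+1,p),\qquad
t_{(l,q)}(k,p)=\begin{cases}(k,\sigma_{l-k}(p))&\text{if }k<l,\\ (k,t_q(p))&\text{if }k=l,\\ (k,p)&\text{if }k>l.\end{cases}$$
These are order automorphisms satisfying (S1). Axiom (S2) holds for $\lambda=\infty$ because the second formula depends on $l$ and $k$ only through $l-k$. For $\mu=(k,p)\leq\lambda=(l,q)$ we check it on each block $\{m\}\times\Pi$. If $m>k$, both sides are trivial. If $m<k$, both sides are $\sigma_{k-m}$, as the $\sigma_n$ commute. If $m=k<l$, it holds because $\sigma_{l-k}$ is an automorphism of $\Pi$. If $m=k=l$, it is (S2) for $\Pi$.

Make $\Z\cup\{\infty\}$ a shift order with $t_k$ trivial for $k\in\Z$ and $t_\infty(k)=k+1$. It is well-founded, since finite subsets of $\Z$ are stable. The projection $\Lambda\to\Z\cup\{\infty\}$ is a homomorphism, so $\Lambda$ is well-founded by Lemmas \ref{lem:fibres} and \ref{lem:product}.

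Let $F=\{(0,o),\infty\}$. Then $\langle F\rangle$ contains every $(n,o)$. Hence $P=\{p;\ (0,p)\in\langle F\rangle\}$ is a stable subset of $\Pi$ that contains $o$ and is invariant under all $\sigma_n^{\pm1}$. Write $p[n,\lambda]$ for $p$ with its $n$-th coordinate replaced by $\lambda$. If $p\in P$ and $p_n=o_n$, then $\{\lambda\in\Delta_n;\ p[n,\lambda]\in P\}\cup\{\infty_n\}$ is stable in $\Lambda_n$ and contains $F_n$, so it is $\Lambda_n$. Changing one coordinate at a time gives $P=\Pi$, and applying $t_\infty$ gives $\langle F\rangle=\Lambda$.

Finally, $\{(0,o[n,\lambda]);\ \lambda\in\Delta_n\}\cup\{(n,o)\}$ is a stable copy of $\Lambda_n$ that does not contain $\infty$. Therefore $\rho(F)>\rho(F_n)$ for all $n$, and $\rho(F)\geq\alpha$.
\end{proof}

\section{Building a group from a shift order}

In Sections 4 to 6 we fix a well-founded shift order $\Lambda=\langle F\rangle$ with $|F|=2$.

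\subsection{The building block}

Let $M=\mathbb{Q}_5^2\oplus\mathbb{Q}_5^2$ and $L=\Z_5^2\oplus\Z_5^2$. The group $K$ acts diagonally on $M$ and commutes with the automorphism $\tau(v,w)=(5v,5^{-1}w)$. Put
$$S:=M\rtimes(K\times\langle\tau\rangle),\qquad A:=L\rtimes K,\qquad B:=M\rtimes\langle\tau\rangle.$$
Then $A$ is compact and open, $B$ is metabelian and normal, and $S=BA=\langle A,\tau\rangle$. Let $\chi:S\to\Z$ be the homomorphism with $\chi(\tau)=1$ and $\chi(MK)=0$. Let $X=S/A$, with base point $x_0=A$.

\begin{lemma}\label{lem:block}
\leavevmode
\begin{enumerate}[(1)]
\item $S$ is unimodular, $M\leq\Res(S)$, and $A$ is topologically perfect.
\item Every $A$-orbit in $X\setminus\{x_0\}$ has at least $24$ points.
\item For every real $n\geq1$, at most $n^5$ points $x\in X$ satisfy $|Ax|\leq n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The unimodular group $K\times\langle\tau\rangle$ acts on $M$ with determinant $1$. An open normal subgroup of $S$ contains some $5^kL$ together with its $\tau$-conjugates, and these generate $M$. The group $K$ is topologically perfect by Lemma \ref{lem:serre}, and $[-1,L]=2L=L$.

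(2), (3) A point $x=v\tau^kA$, with $v\in M$, is given by $k$ and the coset $v+\tau^k(L)$. Let $5^r$ be the order of $v$ in $M/5^{-|k|}L$. The $L$-orbit of $x$ has $|L:L\cap\tau^k(L)|=25^{|k|}$ points. If $r\geq1$, then $K$ is transitive on the $24\cdot25^{r-1}$ elements of order $5^r$ in $(\mathbb{Q}_5/\Z_5)^2$, so $|Kx|\geq24^r$. Thus $|Ax|\geq24^{\max(|k|,r)}$, and the exponent vanishes only for $x=x_0$. If $\max(|k|,r)\leq e$, then $v\in5^{-2e}L$, and $\tau^k(L)$ has index $5^{8e}$ in this group. So there are at most $(2e+1)5^{8e}\leq24^{5e}$ such points. Take $e=\lfloor\log_{24}n\rfloor$.
\end{proof}

For a set $I$ let $\Mon(I):=S^I\rtimes\Sym(I)$. We write its elements as $g=c(g)\pi(g)$, with $c(g)\in S^I$ and $\pi(g)\in\Sym(I)$. It acts on $I$ through $\pi$, and on $X^I$ by
$$(gy)(h)=c(g)(h)\,y(\pi(g)^{-1}h).$$
We denote by $s^{[j]}$ the element of $S^I$ equal to $s$ at $j$ and to $1$ elsewhere. The \textbf{support} of $y\in X^I$ is $\supp y=\{h;\ y(h)\neq x_0\}$.

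\subsection{Sites}

We now define the set that indexes the copies of $S$.

\begin{defi}
\textbf{Terms} are defined recursively. A term is a triple $i=(\ell(i),\varepsilon(i),y_i)$, where $\ell(i)\in\Lambda$ is its \textbf{level}, $\varepsilon(i)\in\{1,2\}$ is its \textbf{type}, and its \textbf{label} $y_i$ is a function from a finite, possibly empty, set of previously defined terms to $X\setminus\{x_0\}$. We extend $y_i$ by $x_0$ to the set $\mathcal{T}$ of all terms. We write $i\prec j$ if
$$\ell(i)<\ell(j),\quad\text{and}\quad y_i(h)=y_j(h)\text{ for all terms $h$ of type $2$ with }\ell(h)>\ell(j).$$
\end{defi}

The set $\mathcal{T}$ is countable. By \emph{induction on terms} we mean passing from the members of $\supp y_i$ to $i$. It follows directly from the definition that $\prec$ is a strict partial order and that
\begin{equation}\label{eq:tree}
i\prec j,\quad i\prec k,\quad \ell(k)<\ell(j)\quad\Longrightarrow\quad k\prec j.
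\end{equation}

Terms of type $1$ will shift the levels below them, while terms of type $2$ will provide the branching of a wreath product. Accordingly, for a term $j$ and $s\in S$, we put $t_{j,s}=t_{\ell(j)}^{\chi(s)}$ if $j$ has type $1$, and $t_{j,s}=\mathrm{id}_\Lambda$ if $j$ has type $2$.

\begin{lemma}\label{lem:action}
For each term $j$ there is an action $\pi_j$ of $S$ on $\mathcal{T}$, with open point stabilizers, such that with $s_j:=s^{[j]}\pi_j(s)\in\Mon(\mathcal{T})$ we have
\begin{equation}\label{eq:action}
\pi_j(s)i=\begin{cases}(t_{j,s}(\ell(i)),\ \varepsilon(i),\ s_jy_i)&\text{if }i\prec j,\\ i&\text{otherwise.}\end{cases}
\end{equation}
The map $s\mapsto s_j$ is a homomorphism.
\end{lemma}

\begin{proof}
Let $D_0=\{i;\ i\not\prec j\}$ and $D_{n+1}=D_0\cup\{i\prec j;\ \supp y_i\subseteq D_n\}$. These sets increase, and their union is $\mathcal{T}$ by induction on terms. Let $S$ act trivially on $D_0$, and suppose $\pi_j$ has been defined on $D_n$. Since $j\in D_0$ is fixed, $s\mapsto s^{[j]}\pi_j(s)$ defines an action on the finitely supported elements of $X^{D_n}$. This action does not change values at terms of level greater than $\ell(j)$.

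The set $D_{n+1}\setminus D_0$ consists of the triples $(\lambda,\varepsilon,y)$ such that $\lambda<\ell(j)$, the support of $y$ is a finite subset of $D_n$, and $y$ agrees with $y_j$ at the terms of type $2$ and level greater than $\ell(j)$. Hence \eqref{eq:action} defines an action on $D_{n+1}$. It extends the action on $D_n$, which was given by the same formula. The stabilizer of $i\in D_{n+1}$ contains the intersection of $\ker\chi$, the stabilizer of $y_i(j)$ and the stabilizers of the members of $\supp y_i$. It is therefore open, by induction.
\end{proof}

Call a term $i$ \textbf{reduced} if every $h\in\supp y_i$ is reduced and satisfies $i\prec h$.

\begin{lemma}\label{lem:reduced}
If $j$ is reduced and $s\in S$, then $\pi_j(s)$ restricts to an automorphism of the partially ordered set of reduced terms.
\end{lemma}

\begin{proof}
Write $\pi=\pi_j(s)$ and $t=t_{j,s}$. Let $i\prec k$ be reduced. We first show that $\pi i\prec\pi k$. If $i\not\prec j$, then $k\not\prec j$ and both are fixed. If $i\prec j$ and $\ell(k)\geq\ell(j)$, then $k$ is fixed, $\ell(\pi i)<\ell(j)$, and the label of $i$ is unchanged above level $\ell(j)$. So $\pi i\prec k$.

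Suppose $i\prec j$ and $\ell(k)<\ell(j)$, so that $k\prec j$. Every $h\succ i$ satisfies $\ell(\pi h)=t(\ell(h))$. Indeed, either $h\prec j$, or $\ell(h)\geq\ell(j)$ by \eqref{eq:tree}, and then both $h$ and $\ell(h)$ are fixed. Let $D$ be the set of terms at which $y_i$ and $y_k$ differ. All its members are $\succ i$, because $i$ and $k$ are reduced. The labels of $\pi i$ and $\pi k$ differ exactly on $\pi D$. The members of $\pi D$ of type $2$ therefore have level at most $t(\ell(k))=\ell(\pi k)$. Also $\ell(\pi i)<\ell(\pi k)$, and so $\pi i\prec\pi k$.

If $i\prec j$, then $\supp y_{\pi i}\subseteq\pi(\supp y_i)\cup\{j\}$ and $\pi i\prec j$. By the above and induction on terms, $\pi$ maps reduced terms to reduced terms. The same statements for $s^{-1}$ complete the proof.
\end{proof}

\begin{defi}
The \textbf{roots} are the four terms with level in $F$ whose label has empty support. The set $J$ of \textbf{sites} is the smallest set of terms that contains the roots and is invariant under $\pi_j(S)$ for each of its members $j$.
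\end{defi}

The reduced terms form a set with these two properties, and so do the sites $i$ with $\supp y_i\subseteq J$. Hence every site is reduced and has its label supported in $J$. From now on we restrict everything to $J$ and regard $s_j$ as an element of $\Mon(J)$. We write $S_j$, $A_j$, $B_j$ for the images of $S$, $A$, $B$, and put
$$\Gamma:=\langle S_j;\ j\in J\rangle,\qquad\Gamma_A:=\langle A_j;\ j\in J\rangle.$$
By minimality, $J$ is the union of the $\Gamma$-orbits of the roots.

\subsection{The structure of $\Gamma$}

\begin{lemma}\label{lem:relation}
Let $j\neq k$ be sites with $j\not\prec k$, and let $s,s'\in S$. Then
\begin{equation}\label{eq:relation}
s_j\,s'_k\,s_j^{-1}=s'_{k'},\qquad\text{where }k'=\pi_j(s)k.
\end{equation}
In particular, $S_j$ and $S_k$ commute if $j$ and $k$ are distinct sites of the same level.
\end{lemma}

\begin{proof}
Put $\pi=\pi_j(s)$. It is an order automorphism fixing $j$, so $k'\neq j$ and $j\not\prec k'$. Thus $\pi_k(s')$ and $\pi_{k'}(s')$ fix $j$, and
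$$s_js'_k=s^{[j]}s'^{[k']}\,\pi\,\pi_k(s'),\qquad s'_{k'}s_j=s^{[j]}s'^{[k']}\,\pi_{k'}(s')\,\pi.$$
We show by induction on terms that the permutations $\pi\pi_k(s')$ and $\pi_{k'}(s')\pi$ agree at every site $i$.

If $i\not\prec k$, then $\pi i\not\prec k'$, and both give $\pi i$. If $i\prec k$ and $i\not\prec j$, then $k\not\prec j$, so $k'=k$. In this case $\pi_k(s')i\not\prec j$, and both give $\pi_k(s')i$.

If $i\prec k$ and $i\prec j$, the first case of \eqref{eq:action} applies at each step. The resulting labels $s_js'_ky_i$ and $s'_{k'}s_jy_i$ agree, by the displayed identities and the induction hypothesis. By \eqref{eq:tree} and $j\not\prec k$, either $k\prec j$ or $\ell(k)=\ell(j)$. In both cases $\ell(k')=t_{j,s}(\ell(k))$. As $k$ and $k'$ have the same type, (S2) gives $t_{j,s}t_{k,s'}=t_{k',s'}t_{j,s}$. So the resulting levels agree as well.
\end{proof}

\begin{lemma}\label{lem:normalform}
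Every $g\in\Gamma$ has a \textbf{normal form} $g=s^{(1)}_{j_1}\cdots s^{(n)}_{j_n}$, with distinct sites $j_q$ and $\ell(j_1)\leq\cdots\leq\ell(j_n)$. If $g\in\Gamma_A$, we can take all $s^{(q)}$ in $A$. The function $c(g)$ equals $s^{(q)}$ at $j_q$ and is trivial elsewhere.
\end{lemma}

\begin{proof}
Write $g$ as a word in letters $s_j$, and let $j$ be a site of maximal level in the word. Use \eqref{eq:relation} to move all letters at $j$ to the right end, and merge them. The other letters keep their elements of $S$, and their sites stay in $\{k\neq j;\ \ell(k)\leq\ell(j)\}$. This set is invariant under $\pi_k(S)$ for each of its members $k$. We can therefore repeat the procedure on the remaining, shorter, word without leaving the set. The last claim holds because $\pi_{j_p}(S)$ fixes $j_q$ for $p<q$.
\end{proof}

The next lemma says that a site is almost determined by its label. This is where the finiteness of $F$ is used.

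\begin{lemma}\label{lem:label}
Two sites with the same label that lie in the same $\Gamma$-orbit are equal. Hence at most four sites have any given label.
\end{lemma}

\begin{proof}
Let $i,i'$ be such sites, with label $y$. We use induction on $|\supp y|$. If $j\in\supp y$, then $i,i'\prec j$. Choose $s\in S$ with $sy(j)=x_0$. Then $\pi_j(s)i$ and $\pi_j(s)i'$ have a common label with smaller support, so they are equal.

Suppose $\supp y$ is empty. Write $i'=\pi(g)i$, with $g$ in normal form, and let $s_j$ be the rightmost letter. We claim that it fixes $i$. This is clear if $i\not\prec j$. If $i\prec j$, the label of $\pi_j(s)i$ has value $sx_0$ at $j$, and the other letters do not change this value. Hence $sx_0=y(j)=x_0$, so $s\in A$, and \eqref{eq:action} gives $\pi_j(s)i=i$. Deleting the letters one at a time, we get $i'=i$.
\end{proof}

\subsection{The topology}

For $u\in\Gamma_A$ and every site $i$ we have
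\begin{equation}\label{eq:compact}
\pi(u)i=(\ell(i),\ \varepsilon(i),\ uy_i).
\end{equation}
It suffices to check this for $u=a_j$ with $a\in A$. If $i\prec j$, it is \eqref{eq:action}. If $i\not\prec j$, then $\supp y_i$ contains neither $j$ nor a site $\prec j$, so $a_jy_i=y_i$.

The label $uy_i$ is supported in the union of the $\Gamma_A$-orbits of the members of $\supp y_i$, and its values lie in the finite set $A\,y_i(J)$. By induction on terms, all $\Gamma_A$-orbits on $J$ are finite.

Give $S^J$ the product topology and $\Sym(J)$ the topology of pointwise convergence. This makes $\Mon(J)$ a Hausdorff topological group. Let $U$ be the closure of $\Gamma_A$. It lies in $A^J\rtimes\prod_O\Sym(O)$, where $O$ runs over the orbits of $\Gamma_A$, so it is a second countable profinite group. It has the same orbits on $J$ as $\Gamma_A$, and \eqref{eq:compact} holds for $u\in U$ by continuity.

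\begin{prop}\label{prop:group}
The group $G_\Lambda:=\langle U,\Gamma\rangle$ has a unimodular t.d.l.c.s.c.~topology in which $U$ is compact and open. The maps $S\to G_\Lambda$, $s\mapsto s_j$, and the inclusion $G_\Lambda\to\Mon(J)$ are continuous.
\end{prop}

\begin{proof}
Fix a site $j$. The map $u\mapsto c(u)(j)$ is a continuous epimorphism from the stabilizer of $j$ in $U$ onto $A$. For $s\in S$ let $V_s$ be the preimage of $A\cap s^{-1}As$. It is open in $U$, of index $|Uj|\cdot|A:A\cap s^{-1}As|$. As $S$ is unimodular, $V_s$ and $V_{s^{-1}}$ have the same index.

Let $u\in V_s\cap\Gamma_A$. Split its normal form as $u=u_-u_0u_+$, according to whether the levels are less than, equal to or greater than $\ell(j)$. Since $u$, $u_-$ and $u_0$ fix $j$, so does $u_+$. Repeated use of \eqref{eq:relation} gives $u_+s_ju_+^{-1}=s_{\pi(u_+)j}=s_j$. The element $u_0$ is the product of $a_j$, where $a=c(u)(j)$, with letters that commute with $S_j$. By \eqref{eq:relation} again, $s_ju_-s_j^{-1}$ is a product of elements of groups $A_k$ with $\ell(k)<\ell(j)$. Since $sas^{-1}\in A\cap sAs^{-1}$, we conclude that $s_jus_j^{-1}\in V_{s^{-1}}$.

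The subgroup $V_s\cap\Gamma_A$ is dense in $V_s$, and conjugation in $\Mon(J)$ is continuous. By symmetry, $s_j$ conjugates $V_s$ homeomorphically onto $V_{s^{-1}}$. Now apply Lemma \ref{lem:topology} to the generators $\tau_j$, $j\in J$. The map $s\mapsto s_j$ is continuous on $A$ by Lemma \ref{lem:action}, and the inclusion is continuous on $U$. Both are therefore continuous.
\end{proof}

\section{The rank of $G_\Lambda$}

In this section we compare the decomposition rank of $G_\Lambda$ with $\rho(F)$.

\begin{prop}\label{prop:elementary}
The group $G_\Lambda$ is elementary and amenable.
\end{prop}

\begin{proof}
Let $\mathcal{A}$ be the class of amenable elementary groups. It is closed under closed subgroups, extensions and countable increasing unions of open subgroups. For $\Delta\subseteq\Lambda$, let $G(\Delta)$ be the open subgroup generated by $U$ and the $S_j$ with $\ell(j)\in\Delta$. We show by induction on $\rho(E)$ that $G(\langle E\rangle)\in\mathcal{A}$ for every finite non-empty $E\subseteq\Lambda$. The case $E=F$ is the proposition.

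Let $\mu=\max E$ and $\Delta=\langle E\rangle\setminus\{\mu\}$, a stable set. If $\Delta$ is empty, then $G(\Delta)=U$. Otherwise $G(\Delta)$ is an increasing union of groups $G(\langle E'\rangle)$ with $E'\lhd E$. In both cases $G(\Delta)\in\mathcal{A}$. Let $N$ be the closed subgroup generated by the $A_k$ with $\ell(k)<\mu$ and the $S_k$ with $\ell(k)\in\Delta$. Then $N\leq G(\Delta)$, so $N\in\mathcal{A}$.

The group $G(\langle E\rangle)$ is topologically generated by $N$, the $A_j$ with $\ell(j)\geq\mu$, and the $B_j$ with $\ell(j)=\mu$. The $A_j$ preserve levels. The $B_j$ change levels only by powers of $t_\mu$, which preserve $\Delta$ and $\{\lambda;\ \lambda<\mu\}$. By \eqref{eq:relation}, $N$ is normal in $G(\langle E\rangle)$.

The $B_j$ with $\ell(j)=\mu$ commute pairwise, and they are permuted under conjugation by the $A_{j'}$ with $\ell(j')\geq\mu$. So their images topologically generate a closed, normal, metabelian subgroup of $G(\langle E\rangle)/N$. The quotient by this subgroup is the image of $U$, and hence is profinite. Therefore $G(\langle E\rangle)\in\mathcal{A}$.
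\end{proof}

The lower bound ends with the commutator argument that is used for wreath products in \cite[Subsection 3.3]{Silva}.

\begin{prop}\label{prop:lower}
We have $\xi(G_\Lambda)>\rho(F)$.
\end{prop}

\begin{proof}
Call a site \emph{axial} if the support of its label consists of sites of type $1$. If $i,j$ are axial and $\ell(i)<\ell(j)$, then $i\prec j$. If moreover $j$ has type $1$, then $\pi_j(\tau^{\pm1})i$ is axial, of the same type as $i$, and of level $t_{\ell(j)}^{\pm1}(\ell(i))$.

For a closed subgroup $H\leq G_\Lambda$, let $\Lambda(H)$ be the set of $\lambda$ such that, for each of the two types, there is an axial site $i$ of that type and of level $\lambda$ with $S_i\leq H$. We call two such sites \emph{witnesses} for $\lambda$. By the previous paragraph and \eqref{eq:relation}, $\Lambda(H)$ is stable. The roots show that $F\subseteq\Lambda(G_\Lambda)$. So it suffices to prove, by induction on $\rho(E)$, that
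$$E\subseteq\Lambda(H)\quad\Longrightarrow\quad\xi(H)>\rho(E).$$

Choose witnesses for the members of $E$. We may replace $H$ by the closed subgroup generated by the corresponding groups $S_i$. Then $H$ is non-trivial and compactly generated, so $\xi(H)=\xi(\Res(H))+1$. It remains to show that $\xi(\Res(H))>\rho(E')$ for each $E'\lhd E$. We have $E'\subseteq\langle E\rangle\subseteq\Lambda(H)$. Choose witnesses for the members of $E'$, and let $H'\leq H$ be the closed subgroup generated by their groups $S_i$. By induction, $\xi(H')>\rho(E')$.

Let $j$ be the witness of type $2$ for $\max E$. For $x\in X$ put $I_x=\{i\in J;\ i\prec j,\ y_i(j)=x\}$. These sets are disjoint, and $\pi_j(s)I_x=I_{sx}$. Since $j$ has type $2$, each $I_x$ is closed downwards under $\prec$. So for $i\in I_x$ the group $S_i$ lies in $\Mon(I_x)$, which we regard as a closed subgroup of $\Mon(J)$. The witnesses for $E'$ lie in $I_{x_0}$. Fix $v\in M\setminus L$. Then $vx_0\neq x_0$ and, by \eqref{eq:relation},
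$$H'\leq\Mon(I_{x_0}),\qquad v_jH'v_j^{-1}\leq\Mon(I_{vx_0}).$$
Thus $\psi(h,h')=hv_jh'v_j^{-1}$ defines a continuous injective homomorphism $H'\times H'\to H$.

By Lemma \ref{lem:block}(1) we have $v_j\in\Res(H)$. Hence the closed subgroup $D=\psi^{-1}(\Res(H))$ contains $(h,h^{-1})$ for every $h\in H'$. So $D$ projects onto $H'$, and this projection is open because the groups are locally compact and second countable. Proposition \ref{prop:rank} now gives
$$\xi(\Res(H))\geq\xi(D)\geq\xi(H')>\rho(E').\qedhere$$
\end{proof}

\section{Generating the compact open subgroup}

We will see that $U$ is an inverse limit of iterated wreath products, with one step for each orbit of sites. Such a limit is not finitely generated if infinitely many orbits have the same length. Subsection 6.1 bounds the number of short orbits, and Subsection 6.2 shows that this bound suffices.

\subsection{Counting short orbits}

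\begin{lemma}\label{lem:count}
There is a constant $C$ such that, for every real $n\geq1$, at most $C^n$ sites have a $U$-orbit of length at most $n$.
\end{lemma}

\begin{proof}
Write $n(i)=|Ui|$. By \eqref{eq:compact}, $n(i)=|\Gamma_Ay_i|$. Fix a site $i$, put $y=y_i$, and list $\supp y$ as $h_1,\ldots,h_k$ by non-decreasing level. We claim that
\begin{equation}\label{eq:decay}
|Ay(h_q)|\leq n(i)\qquad\text{and}\qquad n(h_q)\leq16^{-q}n(i)\qquad(1\leq q\leq k).
\end{equation}
The first inequality follows by letting $A_{h_q}$ act on $y$.

For the second, let $r\geq q$ be the number of members of $\supp y$ of level at most $\ell(h_q)$. Since $\Gamma_A$ preserves levels, the orbit of the pair $(y,h_q)$ has at most $r\,n(i)$ elements. It has exactly $n(h_q)\,|Wy|$ elements, where $W$ is the stabilizer of $h_q$ in $\Gamma_A$. The group $W$ contains $A_{h_1},\ldots,A_{h_r}$. Consider the labels
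$$a^{(r)}_{h_r}\cdots a^{(1)}_{h_1}\,y,$$
where $a^{(p)}$ runs over a left transversal for the stabilizer of $y(h_p)$ in $A$. The value of such a label at $h_r$ is $a^{(r)}y(h_r)$, which determines $a^{(r)}$. After removing this letter we recover $a^{(r-1)}$ in the same way, and so on. These labels are therefore distinct, and $|Wy|\geq24^r$ by Lemma \ref{lem:block}(2). Hence $n(h_q)\leq r\,24^{-r}n(i)\leq16^{-r}n(i)$, which proves \eqref{eq:decay}.

Let $b(n)$ be the number of sites with $n(i)\leq n$. The label of such a site is determined by the pairs $(h_q,y(h_q))$, and \eqref{eq:decay} forces $16^q\leq n$. By Lemmas \ref{lem:label} and \ref{lem:block}(3),
$$b(n)\leq4\prod_{1\leq q\leq\log_{16}n}\bigl(1+n^5\,b(16^{-q}n)\bigr).$$
Choose $C$ with $4(2n^5)^{\log_{16}n}\leq C^{14n/15}$ for all $n\geq1$. Since $\sum_{q\geq1}16^{-q}=1/15$, induction on $\lfloor\log_{16}n\rfloor$ gives $b(n)\leq4(2n^5)^{\log_{16}n}C^{n/15}\leq C^n$.
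\end{proof}

\subsection{Lifting generators}

Counting arguments for the generation of iterated wreath products of simple groups go back to Bhattacharjee \cite{Bh} and Quick \cite{Quick}; see \cite{DL,Van,BM} for other finite generation results. The actions that occur here are not the usual imprimitive or product actions, so we prove the version that we need.

\begin{lemma}\label{lem:wreath}
Let $d\geq3$, and let $H$ be a $d$-generated profinite group acting continuously and transitively on a set $O$ of size $m$. Let $e$ be the number of open normal subgroups of a point stabilizer with quotient $T$, and put $r=(d-1)m+1$. If
\begin{equation}\label{eq:ineq}
21\cdot12^r+120e+m\cdot11^{r+1}<60^r,
\end{equation}
then $A^O\rtimes H$ is $d$-generated.
\end{lemma}

\begin{proof}
\emph{Step 1: $T^O\rtimes H$ is $d$-generated.} Let $\theta:\Fd\to H$ be a continuous epimorphism with kernel $R$. Fix $x_1\in O$, let $P$ be its stabilizer in $\Fd$, and choose $g_x\in\Fd$ with $g_xx_1=x$ for each $x\in O$. The group $P$ is free profinite of rank $r$, so there are $60^r$ continuous homomorphisms $\varphi:P\to T$. Each induces a continuous homomorphism
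$$\Fd\to T^O\rtimes H,\qquad g\mapsto\bigl(\varphi(g_x^{-1}\,g\,g_{g^{-1}x})\bigr)_{x\in O}\,\theta(g).$$
Put $R_\varphi=R\cap\ker\varphi$. Suppose that $\varphi(R)=T$ and that the normalizer of $R_\varphi$ in $\Fd$ is $P$. Then the $m$ coordinate maps $R\to T$ are onto and have distinct kernels $g_xR_\varphi g_x^{-1}$. As $T$ is non-abelian and simple, $R$ maps onto $T^O$, and the induced homomorphism is onto. We count the $\varphi$ for which this fails.
\begin{itemize}
\item At most $21\cdot12^r$ of them are not onto $T$.
\item If $\varphi$ is onto and $\varphi(R)\neq T$, then $\varphi(R)=\{1\}$. So $\varphi$ comes from an epimorphism from the point stabilizer $P/R$ to $T$. There are $120e$ of these.
\item Suppose $\varphi(R)=T$, and $R_\varphi$ is normalized by $P'=\langle P,g_x\rangle$ for some $x\neq x_1$. Identify $R/R_\varphi$ with $T$ through $\varphi$. Conjugation gives a continuous homomorphism $P'\to\Aut(T)$, which sends $g\in P$ to conjugation by $\varphi(g)$ and so determines $\varphi$. The group $P'$ has index at most $m/2$, and hence rank at most $(r+1)/2$. There are therefore at most $m\cdot120^{(r+1)/2}\leq m\cdot11^{r+1}$ such $\varphi$.
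\end{itemize}
By \eqref{eq:ineq}, some $\varphi$ is of none of these kinds.

\emph{Step 2: $H_1:=K^O\rtimes H$ is $d$-generated.} If a closed subgroup of $H_1$ maps onto $T^O\rtimes H$, then its intersection with $K^O$ maps onto $T^O$. By Lemma \ref{lem:serre} the subgroup is $H_1$. So any lifts of the generators from Step 1 will do.

\emph{Step 3: $A^O\rtimes H=L^O\rtimes H_1$ is $d$-generated.} No proper closed subgroup of $L^O$ maps onto $L^O/5L^O=V\oplus V$, where $V=(\mathbb{F}_5^2)^O$. So it suffices to generate $(V\oplus V)\rtimes H_1$. The $H_1$-module $V$ is irreducible, because its coordinate summands are pairwise non-isomorphic irreducible $K^O$-modules that $H$ permutes transitively. Hence $V\oplus V$ has $|\mathrm{End}_{H_1}(V)|+1\leq|V|+1$ maximal submodules.

The element $z=(-1,\ldots,-1)\in K^O$ is central in $H_1$ and acts on $V$ as $-1$. A complement to $V$ in $V\rtimes H_1$ is thus the centralizer of its unique element above $z$. So there are at most $|V|$ complements.

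Fix $d$ generators of $H_1$. They have $|V|^{2d}$ lifts to $(V\oplus V)\rtimes H_1$. If a lift generates a proper closed subgroup, this subgroup meets $V\oplus V$ in a submodule of some maximal submodule $V'$. Modulo $V'$ the lift then lies in a complement. This leaves at most $(|V|+1)\cdot|V|\cdot|V|^d<|V|^{2d}$ lifts that fail to generate.
\end{proof}

\begin{prop}\label{prop:fg}
The profinite group $U$ is finitely generated and topologically perfect.
\end{prop}

\begin{proof}
It is topologically perfect because it is generated by the groups $A_j$. Let $C$ be as in Lemma \ref{lem:count}. Choose $d\geq3$ so large that \eqref{eq:ineq} holds for all $m\geq1$ and all $e\leq m^2+C^m$. This is possible because $r>(d-1)m$.

Call $I\subseteq J$ \emph{admissible} if it is finite, $U$-invariant, and contains $\supp y_i$ for each $i\in I$. Every finite set of sites lies in an admissible set. Restriction gives a continuous homomorphism $U\to A^I\rtimes\Sym(I)$, whose image we denote by $U_I$, and $U$ is the inverse limit of the $U_I$. By Proposition \ref{prop:profinite}(4) it suffices to show that each $U_I$ is $d$-generated. We use induction on $|I|$, the empty case being trivial.

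Let $O\subseteq I$ be an orbit of least level. Then $I'=I\setminus O$ is admissible and contains the supports of the labels of the members of $O$. By \eqref{eq:compact}, $U$ acts on $O$ through $H:=U_{I'}$. So $U_I$ is a subgroup of $A^O\rtimes H$ that maps onto $H$. For $j\in O$ and $a\in A$, the element $a_j$ restricts to $a^{[j]}$, since $I$ has no site of lower level. Therefore
$$U_I=A^O\rtimes H.$$
Let $m=|O|$, let $H_x$ be a point stabilizer, and let $N_1,\ldots,N_e$ be its open normal subgroups with quotient $T$. By Lemma \ref{lem:wreath} it remains to show that $e\leq m^2+C^m$.

The group $H_x$ maps onto $\prod_qH_x/N_q\cong T^e$. Let $Z$ be the kernel of the action of $H$ on $O$, and suppose that exactly $e_0$ of the $N_q$ contain $Z$. Then $60^{e_0}\leq m!$, so $e_0\leq m^2$. The normal subgroup $Z$ maps onto the product of the other $e-e_0$ factors. So the corresponding groups $Z\cap N_q$ are distinct normal subgroups of $Z$ with quotient $T$. Each is normalized by $H_x$, and hence has at most $m$ conjugates in $H$. Let $D\leq Z$ be the intersection of all these conjugates. Then $Z/D\cong T^{e'}$ with $e'\geq e-e_0$, and $Z/D$ is a direct product of minimal normal subgroups of the finite group $H/D$, each with at most $m$ simple factors.

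Iterating the displayed decomposition gives a finite series of closed normal subgroups of $H$. It has one chief factor $T^{O'}$ for each orbit $O'\subseteq I'$, and its other factors are prosolvable. By the Jordan--H\"older theorem for $H/D$, the minimal normal subgroups above correspond to distinct orbits $O'$, each of length equal to the number of simple factors. Lemma \ref{lem:count} gives $e'\leq C^m$, as required.
\end{proof}

\section{Last comments}

\subsection{Three reductions}

The first reduction uses the sparse supports of B.~H. and H.~Neumann \cite{NN}.

\begin{lemma}\label{lem:two}
Let $U$ be a topologically perfect, $d$-generated profinite group and let $n=2^{d+2}$. Then $U^{\Z/n}\rtimes\Z/n$ is $2$-generated.
\end{lemma}

\begin{proof}
Let $u_1,\ldots,u_d$ generate $U$, and let $f\in U^{\Z/n}$ have value $u_q$ at $2^q$ and $1$ elsewhere. Let $D$ be the closed subgroup generated by $f$ and $\Z/n$. It contains the translate $f_q$ of $f$ that has $u_q$ at $0$. Let $q\neq q'$. For $1\leq a,b\leq d$, the congruence $2^a-2^q\equiv2^b-2^{q'}\pmod n$ forces $2^a+2^{q'}=2^b+2^q$, and hence $a=q$. So $[f_q,f_{q'}]$ is supported at $0$, where its value is $[u_q,u_{q'}]$. The elements of $D$ supported at $0$ form a closed subgroup of $U$. It is normalized by all $u_q$ and contains their commutators, so it is $U$. The lemma follows.
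\end{proof}

The second is a form of a result of Reid on the ranks of open subgroups \cite[Subsection 4.5]{Reid}.

\begin{lemma}\label{lem:exact}
Let $G$ be elementary with $\xi(G)\geq\alpha+2$, and let $U$ be a compact open subgroup. Then $G$ has a compactly generated open subgroup $H\geq U$ with $\xi(H)=\alpha+2$.
\end{lemma}

\begin{proof}
Among the open subgroups that contain $U$ and have rank at least $\alpha+2$, choose $H$ of least rank. Write $H$ as an increasing union of non-trivial compactly generated open subgroups $O_n\geq U$. Then $\sup_n\xi(\Res(O_n))\geq\alpha+1$, so some $O_n$ has rank at least $\alpha+2$. We may therefore assume that $H$ is compactly generated. If $\xi(H)>\alpha+2$, then $\alpha+2\leq\xi(\Res(H))<\xi(H)$. By Proposition \ref{prop:rank}(3) the open subgroup $\Res(H)U$ has rank $\xi(\Res(H))$, contrary to the choice of $H$.
\end{proof}

The third combines the usual covering of a compactly generated group by a group acting on a tree with Gasch\"utz's lemma.

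\begin{lemma}\label{lem:lift}
Let $G$ be a compactly generated, unimodular, elementary group with a $d$-generated compact open subgroup $U$. Then $G$ is a quotient of an elementary group $\widetilde{G}$ that contains $\Fd$ as an open subgroup and acts vertex-transitively on a locally finite tree, with $\Fd$ as a vertex stabilizer.
\end{lemma}

\begin{proof}
Write $G=\langle U,g_1,\ldots,g_k\rangle$, and let $\theta:\Fd\to U$ be a continuous epimorphism with kernel $R$. Put
$$P_q=\theta^{-1}(U\cap g_q^{-1}Ug_q),\qquad Q_q=\theta^{-1}(U\cap g_qUg_q^{-1}).$$
As $G$ is unimodular, $P_q$ and $Q_q$ have the same index in $\Fd$. So they are free profinite of the same finite rank. The map $p\mapsto g_q\theta(p)g_q^{-1}$ sends a basis of $P_q$ to a generating tuple of $\theta(Q_q)$. By Proposition \ref{prop:profinite}(2) this tuple lifts to a generating tuple of $Q_q$. We obtain a continuous epimorphism $\varphi_q:P_q\to Q_q$ with
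$$\theta(\varphi_q(p))=g_q\theta(p)g_q^{-1}\qquad(p\in P_q).$$
It is an isomorphism by Proposition \ref{prop:profinite}(3), and $\varphi_q(R)=R$.

Let $\widetilde{G}$ be the abstract HNN extension of $\Fd$ along $\varphi_1,\ldots,\varphi_k$, with the topology of Lemma \ref{lem:topology}. Its Bass--Serre tree is locally finite. Sending the stable letters to the $g_q$ extends $\theta$ to a continuous open epimorphism $\widetilde{G}\to G$. The kernel has $R$ as a compact open normal subgroup, so it is elementary. Hence $\widetilde{G}$ is elementary.
\end{proof}

\subsection{Groups with given rank and given compact open subgroup}

\begin{theorem}\label{thm:amenable}
For every countable ordinal $\alpha$ there is a compactly generated, unimodular, amenable, elementary group of rank $\alpha+2$ with a $2$-generated compact open subgroup.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:orders} there is a well-founded shift order $\Lambda=\langle F\rangle$ with $|F|=2$ and $\rho(F)\geq\alpha+1$. By Propositions \ref{prop:group}, \ref{prop:elementary} and \ref{prop:lower}, the group $G_\Lambda$ is unimodular, amenable and elementary, of rank at least $\alpha+2$. The same is then true of $G_\Lambda^{\Z/n}\rtimes\Z/n$. For a suitable $n$, this group has a $2$-generated compact open subgroup, by Proposition \ref{prop:fg} and Lemma \ref{lem:two}. Now apply Lemma \ref{lem:exact}. Open subgroups inherit unimodularity and amenability.
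\end{proof}

\begin{proof}[Proof of the Main Theorem]
Apply Lemma \ref{lem:lift} to the group from Theorem \ref{thm:amenable}, whose compact open subgroup is $d$-generated because $d\geq2$. The resulting group $\widetilde{G}$ has rank at least $\alpha+2$. By Lemma \ref{lem:exact} it has an open subgroup $G=\langle\Fd,h_1,\ldots,h_k\rangle$ of rank exactly $\alpha+2$. Let $w$ be the vertex with stabilizer $\Fd$. The $G$-translates of $w$ and of the geodesics $[w,h_qw]$ form a subtree. The group $G$ acts on it with finitely many orbits of vertices and with compact open stabilizers.
\end{proof}

\begin{remark}
For $\alpha\geq1$, the open subgroup $\Res(G)\Fd$ has rank $\alpha+1$. So every rank of a non-trivial elementary group, compactly generated or not, is attained by a group in which $\Fd$ is open.
\end{remark}

\subsection{The commensurator of a free profinite group}

The \textbf{abstract commensurator} $\Comm(\Fd)$ is the group of isomorphisms between open subgroups of $\Fd$, where two are identified if they agree on an open subgroup \cite{BEW}. For $d\geq2$ the open subgroups of $\Fd$ are non-abelian free profinite groups, and so have trivial centre. Hence $\Fd$ embeds in $\Comm(\Fd)$ by conjugation. We give $\Comm(\Fd)$ the t.d.l.c.~topology in which $\Fd$ is open.

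\begin{coro}\label{cor:comm}
For $d\geq2$ and every countable ordinal $\alpha$, the group $\Comm(\Fd)$ has a compactly generated, open, elementary subgroup of rank $\alpha+2$.
\end{coro}

\begin{proof}
Take $G$ as in the Main Theorem, with infinite rank at least $\alpha+2$. Conjugation gives a continuous open homomorphism $G\to\Comm(\Fd)$. Its kernel $N$ meets $\Fd$ trivially, so it is discrete. By Proposition \ref{prop:rank}(2) we have $\xi(G/N)\leq\xi(G)\leq1+\xi(G/N)$. As $\xi(G)$ is infinite, $\xi(G/N)=\xi(G)$. Apply Lemma \ref{lem:exact} to $G/N$.
\end{proof}

No second countable t.d.l.c.~group has this property, since such a group has only countably many compactly generated open subgroups.

\subsection{Further questions}

The simple quotient $T$ of $A$ is indispensable in Section 6. If $A$ had a non-trivial abelian quotient, each orbit of sites would contribute one to $U$, and $U$ would not be finitely generated. Our method therefore does not decide the following question. Groups containing a free pro-$p$ group as an open subgroup are studied in \cite{BELRVW}.

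\begin{question}
Is there a countable bound for the ranks of the elementary groups with a finitely generated prosolvable open subgroup? What if the subgroup is pro-$p$?
\end{question}

\begin{thebibliography}{99}

\bibitem{BELRVW} Y. Barnea, M. Ershov, A. Le Boudec, C. D. Reid, M. Vannacci and T. Weigel. On commensurators of free groups and free pro-$p$ groups. arXiv:2507.04120.

\bibitem{BEW} Y. Barnea, M. Ershov and T. Weigel. Abstract commensurators of profinite groups. \emph{Trans. Amer. Math. Soc.} 363 (2011), 5381--5417.

\bibitem{Bh} M. Bhattacharjee. The probability of generating certain profinite groups by two elements. \emph{Israel J. Math.} 86 (1994), 311--329.

\bibitem{BBM} C. Bleak, M. G. Brin and J. T. Moore. Complexity among the finitely generated subgroups of Thompson's group. arXiv:1711.10998.

\bibitem{Bou} N. Bourbaki. \emph{General Topology, Chapters 1--4}. Springer.

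\bibitem{BM} M. Burger and S. Mozes. Topological finite generation of compact open subgroups of universal groups. arXiv:1703.10101.

\bibitem{DL} E. Detomi and A. Lucchini. Characterization of finitely generated infinitely iterated wreath products. arXiv:1104.4198.

\bibitem{Hall} P. Hall. Wreath powers and characteristically simple groups. \emph{Proc. Cambridge Philos. Soc.} 58 (1962), 170--184.

\bibitem{NN} B. H. Neumann and H. Neumann. Embedding theorems for groups. \emph{J. London Math. Soc.} 34 (1959), 465--479.

\bibitem{OO} A. Yu. Olshanskii and D. V. Osin. A quasi-isometric embedding theorem for groups. \emph{Duke Math. J.} 162 (2013), 1621--1648.

\bibitem{Quick} M. Quick. Probabilistic generation of wreath products of non-abelian finite simple groups, II. \emph{Internat. J. Algebra Comput.} 16 (2006), 493--503.

\bibitem{Reid} C. D. Reid. Distal actions on coset spaces in totally disconnected, locally compact groups. arXiv:1610.06696.

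\bibitem{RW} C. D. Reid and P. R. Wesolek. Dense normal subgroups and chief factors in locally compact groups. \emph{Proc. London Math. Soc.} 116 (2018), 760--812. arXiv:1601.07317.

\bibitem{RZ} L. Ribes and P. Zalesskii. \emph{Profinite Groups}, second edition. Springer, 2010.

\bibitem{Serre} J.-P. Serre. \emph{Abelian $\ell$-adic Representations and Elliptic Curves}. Benjamin, 1968.

\bibitem{Silva} J. V. P. e Silva. Elementary totally disconnected, locally compact groups of higher complexity. arXiv:2310.13239.

\bibitem{Van} M. Vannacci. Finite generation of iterated wreath products in product action. arXiv:1506.00143.

\bibitem{Wes} P. Wesolek. Elementary totally disconnected locally compact groups. \emph{Proc. London Math. Soc.} 110 (2015), 1387--1434. arXiv:1405.4851.

\bibitem{Wes2} P. Wesolek. Totally disconnected locally compact groups locally of finite rank. arXiv:1406.1526.

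\end{thebibliography}

\end{document}
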